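\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Exact uniqueness region for the Potts model on a Cayley tree]
{The exact uniqueness region and the number of homogeneous Gibbs
measures in the Potts model on a Cayley tree with external field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the ferromagnetic $q$-state Potts model on the Cayley tree
of degree $k\ge2$ in an external field. For an arbitrary constant
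field, we prove that the Gibbs measure is unique if and only if there
is just one completely homogeneous splitting Gibbs measure (SGM).
This follows from a comparison inequality, valid on any locally
finite graph, which bounds the influence of every boundary condition
by that of the two constant boundary conditions most favoured by the
field. We also prove that, for all $q$ and $k$ and every constant
field, there are at most $2^q-1$ completely homogeneous SGMs, and
that this bound is attained. For a field acting on one spin value, we
find the uniqueness region of the Gibbs measure on the
temperature--field plane, including its boundary, and determine the
monotonicity of the critical curves. In particular, all four
conjectures of Bogachev and Rozikov (2019) are true.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

\subsection{Background and motivation}

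The Potts model \cite{Potts} extends the Ising model to $q\ge2$ spin
values. On a Cayley tree its Gibbs measures are governed by a
recursion, and they have been studied extensively (see
\cite[Chapter~12]{Ge} and \cite{Ro}). The first question to ask is
when the Gibbs measure is unique. For $q=2$ and a constant field, the
answer comes from monotonicity: all boundary conditions lie between
the two constant ones, so it is enough to count the fixed points of
the recursion. For $q\ge3$ this ordering is lost. Without a field,
the random-cluster representation makes up for the loss
\cite{Hagg}. With a field the situation is less clear.

Bogachev and Rozikov \cite{BR} obtained two kinds of results for the
ferromagnetic model with a field. First, they gave sufficient
conditions for uniqueness of the Gibbs measure. For $q\ge3$ these are
confined to inverse temperatures of order $1/(kq)$, where $k$ is the
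degree of the tree. Second, for the constant field
$(\alpha,0,\dots,0)$ they found the region in which there is more
than one \emph{completely homogeneous splitting Gibbs measure}, apart
from one boundary arc when $q=3$ and $k\ge5$. As Gibbs measures need
not be homogeneous, this does not decide uniqueness outside that
region. They also made four conjectures: on the missing arc, on the
upper bound $2^q-1$ for the number of homogeneous measures, and two
on the shape of the critical curves.

Here we close the gap between the two kinds of results. For
\emph{every} constant field, uniqueness among completely homogeneous
splitting Gibbs measures turns out to imply uniqueness among all
Gibbs measures. We also prove the four conjectures, the bound
$2^q-1$ being established for an arbitrary constant field.

\subsection{Set-up}

\subsubsection{The Potts model and Gibbs measures}
Let $(V,E)$ be an infinite, connected, locally finite graph, and let
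$\varPhi=\{1,\dots,q\}$, $q\ge2$. For a finite set
$\varLambda\subset V$, let $E(\varLambda)$ be the set of edges with
at least one endpoint in $\varLambda$, and let $\partial\varLambda$
be the set of their endpoints outside $\varLambda$. We take the
coupling constant to be $1$. Given an inverse temperature $\beta>0$
and an external field $\xi(x)=(\xi_1(x),\dots,\xi_q(x))\in\mathbb{R}^q$,
$x\in V$, put
\[
\theta=\rme^{\beta}>1,\qquad t=\theta-1,\qquad
\lambda_i(x)=\theta^{\xi_i(x)}.
\]
The Gibbs distribution in $\varLambda$ with boundary condition $\eta$ is
\begin{equation}\label{eq:gamma}
\gamma^\eta_\varLambda(\sigma)\propto
\prod_{x\in\varLambda}\lambda_{\sigma(x)}(x)
\prod_{\langle x,z\rangle\in E(\varLambda)}
\bigl(1+t\,\delta_{\sigma(x),\sigma(z)}\bigr),
\qquad \sigma\in\varPhi^\varLambda,
\end{equation}
where $\sigma=\eta$ on $\partial\varLambda$. We write
$\gamma^j_\varLambda$ if $\eta\equiv j$. A \emph{Gibbs measure} is a
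probability measure on $\varPhi^V$ with conditional distributions
\eqref{eq:gamma}. A field is called \emph{ordered} if
\begin{equation}\label{eq:ordered}
\xi_1(x)\ge\xi_2(x)\ge\dots\ge\xi_q(x),\qquad x\in V.
\end{equation}
Every constant field becomes ordered after relabelling the spin values.

\subsubsection{Cayley tree}
Unless stated otherwise, the graph is the Cayley tree $\mathbb{T}^k$,
$k\ge2$, in which each vertex has $k+1$ neighbours. Fix a root
$x_\circ$. Let $V_n$ and $W_n$ be the ball and the sphere of radius
$n$ about $x_\circ$, and let $S(x)$ be the set of direct successors
of $x$.

For $x\in V_n\setminus\{x_\circ\}$, let $p(x)=p^{n,\eta}(x)$ be the
law of $\sigma(x)$ in the model restricted to $x$ and its
descendants, with boundary condition $\eta$ on $W_{n+1}$. On
$W_{n+1}$ put $p(x)=e_{\eta(x)}$, where $e_j$ is the point mass at
$j$. Summing over the spins from the outside inwards gives
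\begin{equation}\label{eq:rec}
p_i(x)\propto\lambda_i(x)\prod_{z\in S(x)}\bigl(1+t\,p_i(z)\bigr),
\qquad i\in\varPhi,
\end{equation}
and shows that, for $1\le m\le n$, the marginal of
$\gamma^\eta_{V_n}$ on $V_m$ is proportional to
\begin{equation}\label{eq:marg}
\prod_{x\in V_{m-1}}\lambda_{\sigma(x)}(x)
\prod_{\langle x,z\rangle\in E(V_{m-1})}
\bigl(1+t\,\delta_{\sigma(x),\sigma(z)}\bigr)
\prod_{x\in W_m}p_{\sigma(x)}(x).
\end{equation}
This marginal is a uniformly continuous function of the vectors
$p(x)$, $x\in W_m$. Hence the Gibbs measure is unique provided that
\begin{equation}\label{eq:U}
\lim_{n\to\infty}\,\max_{\eta,\eta'}
\bigl\|p^{n,\eta}(x)-p^{n,\eta'}(x)\bigr\|=0
\qquad\text{for all }x\ne x_\circ.
\end{equation}

\subsubsection{Splitting Gibbs measures}
If probability vectors $p(x)$, $x\ne x_\circ$, satisfy \eqref{eq:rec}
on the whole tree, then the distributions \eqref{eq:marg} are
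compatible and define a Gibbs measure, called a \emph{splitting Gibbs
measure} (SGM) \cite[Theorem~2.1]{BR}. Different solutions give
different measures, because for $z\in S(x)$ the conditional
probability of $\sigma(z)=j$ given $\sigma(x)=i$ is proportional to
$\theta^{\delta_{ij}}p_j(z)$.

For a constant field $\xi$, an SGM is \emph{completely homogeneous}
if $p(x)$ does not depend on $x$. Such measures correspond
bijectively to the fixed points of the map
\[
T(p)_i=\frac{\lambda_i(1+tp_i)^k}{\sum_j\lambda_j(1+tp_j)^k},
\qquad i\in\varPhi,
\]
on probability vectors. We denote their number by $\nu(\theta,\xi)$. Put
\[
g(y)=\frac{y}{(1+y)^k},\qquad h(y)=\ln g(y),\qquad
y_*=\frac1{k-1},\qquad \zeta_*=h(y_*).
\]
Since $h'(y)=\dfrac{1-(k-1)y}{y(1+y)}$, the function $h$ increases on
$(0,y_*]$ and decreases on $[y_*,\infty)$. In the variables
$y_i=tp_i>0$, the equation $T(p)=p$ says that, for some
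$\zeta\in\mathbb{R}$,
\begin{equation}\label{eq:sys}
h(y_i)=\zeta+\ln\lambda_i\quad(i\in\varPhi),\qquad y_1+\dots+y_q=t.
\end{equation}

\subsubsection{Layout}
The results are stated in Section~\ref{sec:2}, and auxiliary lemmas
are collected in Section~\ref{sec:3}. The uniqueness results are
proved in Section~\ref{sec:4}. In Section~\ref{sec:5} we count the
solutions of \eqref{eq:sys} and derive the phase diagram.
Section~\ref{sec:6} treats the critical curves.

\section{Results}\label{sec:2}

\subsection{Uniqueness results}

Our main result is a necessary and sufficient condition for uniqueness.

\begin{theorem}\label{th:main}
Let $k\ge2$, $q\ge2$, $\theta>1$, and let $\xi\in\mathbb{R}^q$ be any
constant field on $\mathbb{T}^k$, labelled so that
$\xi_1\ge\dots\ge\xi_q$. Then the limits
$p^{[j]}=\lim_{n\to\infty}T^n(e_j)$, $j=1,2$, exist, and the
following are equivalent:
\begin{itemize}
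\item[(i)] the Gibbs measure is unique;
\item[(ii)] $\nu(\theta,\xi)=1$;
\item[(iii)] $p^{[1]}_1=p^{[2]}_1$.
\end{itemize}
\end{theorem}

It is deduced from the next theorem, in which the graph is arbitrary
and the field may depend on the vertex. We write $\|\cdot\|_\varDelta$
for the total variation distance between the marginals on $\varDelta$.

\begin{theorem}\label{th:comp}
Let $(V,E)$ be an infinite, connected, locally finite graph with an
ordered field, let $\varLambda\subset V$ be finite, and let $\eta$ be
any boundary condition.
\begin{itemize}
\item[(a)] There is a coupling of $\sigma\sim\gamma^\eta_\varLambda$
and $\sigma'\sim\gamma^1_\varLambda$ such that
$\sigma'(x)\in\{\sigma(x),1\}$ for all $x\in\varLambda$.
\item[(b)] For all $x\in\varLambda$ and $2\le j\le q$,
\[
\gamma^\eta_\varLambda\bigl(2\le\sigma(x)\le j\bigr)\le
\gamma^2_\varLambda\bigl(2\le\sigma(x)\le j\bigr).
\]
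\item[(c)] For all $\varDelta\subset\varLambda$,
\begin{equation}\label{eq:TV}
\bigl\|\gamma^\eta_\varLambda-\gamma^1_\varLambda\bigr\|_\varDelta\le
\sum_{x\in\varDelta}\bigl[\gamma^1_\varLambda(\sigma(x)=1)
-\gamma^2_\varLambda(\sigma(x)=1)\bigr].
\end{equation}
The Gibbs measure is unique if and only if, for each $x\in V$, the
difference in square brackets tends to $0$ as $\varLambda\uparrow V$.
\end{itemize}
\end{theorem}

For fields with no structure at all, the optimal temperature range is
as follows. The uniqueness half of this statement comes from a known
contraction estimate (see Section~\ref{sec:earlier}); we include it
to complete the picture.

\begin{proposition}\label{pr:all}
Let $k\ge2$ and $q\ge2$. If $\theta\le\frac{k+1}{k-1}$, then the
Gibbs measure on $\mathbb{T}^k$ is unique for every external field.
If $\theta>\frac{k+1}{k-1}$, then it is not unique for some constant
field.
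\end{proposition}

\begin{remark}
For $q\ge3$, the uniqueness intervals in \cite[Theorems 2.2, 2.3
and~2.5]{BR} all lie below
\[
\left(\frac{k(q-1)+1}{k(q-1)-1}\right)^{2}\le
\left(\frac{2k+1}{2k-1}\right)^{2}<\frac{k+1}{k-1},
\]
and for $q=2$ they end at $\frac{k+1}{k-1}$. Thus
Proposition~\ref{pr:all} contains these three theorems. For an
individual field that cannot be ordered, such as a typical
realization of a random field, we do not obtain an exact criterion
above this threshold.
\end{remark}

\subsection{The number of completely homogeneous SGMs}

\begin{theorem}\label{th:count}
For all $k\ge2$, $q\ge2$, $\theta>1$ and $\xi\in\mathbb{R}^q$,
\[
\nu(\theta,\xi)\le 2^q-1.
\]
If $\max_i\xi_i-\min_i\xi_i<k-1$, then equality holds for all
sufficiently large $\theta$.
\end{theorem}

The case $\xi=(\alpha,0,\dots,0)$ of the upper bound is
\cite[Conjecture~2.2]{BR}.

\begin{remark}
Bogachev and Rozikov also introduce the formally larger class of
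\emph{translation-invariant} SGMs. By \cite[Proposition~2.6]{BR},
these are given by $k+1$ probability vectors $p^1,\dots,p^{k+1}$ with
$p^a_i\propto\lambda_i\prod_{a'\ne a}(1+tp^{a'}_i)$. Multiplying by
$1+tp_i^a$ gives $p^a_i(1+tp^a_i)=c_a\pi_i$, where $\pi_i>0$ does not
depend on $a$ and $c_a>0$ does not depend on $i$. If $c_a>c_{a'}$,
then $p^a_i>p^{a'}_i$ for all $i$, which is impossible for
probability vectors. Hence all the $p^a$ coincide. So the two classes
are the same, and Theorem~\ref{th:count} applies to both.
\end{remark}

\subsection{The field acting on one spin value}\label{sec:one}

Now let $\xi=(\alpha,0,\dots,0)$, $\alpha\in\mathbb{R}$. We recall
the critical curves of \cite{BR} in a form suited to our proofs. Put
$b=\theta(\theta+q-2)/(q-1)$ and
\[
Q(x)=(b+x)(1+x)-k(b-1)x,\qquad
R(x)=\frac{(q-1)x}{\theta^{k+1}}\left(\frac{b+x}{1+x}\right)^{k}.
\]
Let $\theta_{\rm c}>1$ be the value of $\theta$ at which
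$b=\bigl(\frac{k+1}{k-1}\bigr)^2$. For $1<\theta<\theta_{\rm c}$ the
quadratic $Q$ has no real roots. For $\theta\ge\theta_{\rm c}$ it has
positive roots $x_-\le x_+$, distinct if $\theta>\theta_{\rm c}$, and
we define $\alpha_\pm(\theta)$ by
\[
\theta^{\alpha_+(\theta)}=R(x_-),\qquad
\theta^{\alpha_-(\theta)}=R(x_+).
\]
Next, for $1\le m\le q-2$, $m'=q-1-m$ and $v>0$, put
\[
u(v)=\frac{1}{v+v^2+\dots+v^{k-1}},\qquad
s_m(v)=m\,u(1/v)+m'u(v),
\]
\[
K_m(v)=K_m(v;\theta)=\frac{g\bigl(t-s_m(v)\bigr)}{g(u(v))}
\quad\text{if } s_m(v)<t,\qquad K_m(v)=0\quad\text{otherwise}.
\]
Since $s_m(v)\to\infty$ as $v\to0$ or $v\to\infty$, the function
$K_m$ is continuous with compact support in $(0,\infty)$. Where it is
positive, it equals the function $K_m$ of \cite{BR}, whose $L_m$ is
$(t-s_m)/u$. Set
\[
\theta_m=1+\min_{v>0}s_m(v),\qquad
\alpha_m(\theta)=\frac{\ln\max_{v>0}K_m(v;\theta)}{\ln\theta}
\quad(\theta>\theta_m),
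\]
\[
\tilde\theta_1=\frac{5-k+\sqrt{49k^2+62k+49}}{6(k-1)},\qquad
\theta_0^+=1+\frac{q}{k-1}.
\]
Finally, define the following sets of pairs $(\theta,\alpha)$:
\begin{align*}
A_q&=\{\theta>\theta_{\rm c},\
\alpha_-(\theta)\le\alpha\le\alpha_+(\theta)\},\\
B_q&=\begin{cases}
\varnothing,&q=2,\\
\{\theta>\theta_1,\ \alpha<\alpha_1(\theta)\}\cup
\{\theta>\tilde\theta_1,\ \alpha=\alpha_1(\theta)\},&q=3,\\
\{\theta>\theta_1,\ \alpha\le\alpha_1(\theta)\},&q\ge4.
\end{cases}
\end{align*}

\begin{theorem}[Phase diagram]\label{th:diagram}
Let $k\ge2$, $q\ge2$ and $\xi=(\alpha,0,\dots,0)$.
\begin{itemize}
\item[(a)] If $q=3$ and $\theta_1<\theta\le\tilde\theta_1$, then
$v=1$ is the only maximum point of $K_1(\,\cdot\,;\theta)$.
\item[(b)] The Gibbs measure is unique if and only if
$(\theta,\alpha)\notin A_q\cup B_q$.
\end{itemize}
\end{theorem}

Part (a) is a restatement of \cite[Conjecture~2.1]{BR}, which was
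checked there for $k\le4$. The next theorem proves
\cite[Conjectures 6.1 and~6.2]{BR}.

\begin{theorem}[Critical curves]\label{th:mono}
Let $k\ge2$ and $q\ge2$.
\begin{itemize}
\item[(a)] The function $\alpha_-$ is strictly decreasing on
$[\theta_{\rm c},\infty)$. The function $\alpha_+$ is strictly
decreasing on $[\theta_{\rm c},\theta_0^+]$ and strictly increasing
on $[\theta_0^+,\infty)$, with $\alpha_+(\theta_0^+)=0$.
\item[(b)] For $1\le m\le q-2$, the function $\alpha_m$ is strictly
increasing on $(\theta_m,\infty)$.
\end{itemize}
\end{theorem}

\begin{example}
Uniqueness of the Gibbs measure is not monotone in temperature. Take
$k=2$, $q=5$ and $\alpha=0.02$. Then $\theta_{\rm c}\doteq4.6847$,
$\alpha_+(\theta_{\rm c})\doteq0.0319$ and
$\alpha_+(5)=\ln(128/125)/\ln5\doteq0.0147$, while $\alpha_1(5)=0$
\cite[Section~6]{BR}. By Theorem~\ref{th:diagram}, uniqueness fails
at the point of $(\theta_{\rm c},5)$ where $\alpha_+(\theta)=0.02$,
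and holds at $\theta=5$. By Theorem~\ref{th:count}, it fails again
for all large $\theta$.
\end{example}

\subsection{Some comments on earlier work}\label{sec:earlier}

At zero field, Theorem~\ref{th:main} is known from the random-cluster
analysis of H\"aggstr\"om \cite{Hagg}. Monotonicity of the
random-cluster model with several fields, and the maximality of the
boundary condition carrying the largest field, are due to Biskup,
Borgs, Chayes and Koteck\'y \cite{BBCK}. Lemma~\ref{lm:RC} is a
version of their result, and Theorem~\ref{th:comp}(a) follows from it
by a standard exploration coupling (cf.\ \cite{GHM}). These tools
suffice when $\xi_1=\xi_2$. The new ingredient is the opposite bound,
Theorem~\ref{th:comp}(b), which is needed when one spin value is
strictly preferred. Its proof looks at the set of vertices with spin
different from $1$, that is, at a \emph{fuzzy Potts model};
correlation inequalities for that model at zero field were proved in
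\cite{Hagg2,KW}.

For $\xi=(\alpha,0,\dots,0)$ with $\alpha\ge0$, the region where the
free boundary condition and the boundary condition $1$ give different
measures is described in \cite{DMS,BDS}. Both conditions preserve the
symmetry among the values $2,\dots,q$, so that region lies within
$A_q$ and is smaller than the non-uniqueness region of
Theorem~\ref{th:diagram}. For the antiferromagnetic model without a
field, see \cite{WXY}.

The bound $2^q-1$ was proved at zero field by K\"ulske, Rozikov and
Khakimov \cite{KRK}. It was proved in \cite[Theorem~2.11]{BR} for
$\xi=(\alpha,0,\dots,0)$ when $q=2$ or $k=2$. For the extremal
decomposition of completely homogeneous SGMs, see \cite{JL}. The
estimate behind Proposition~\ref{pr:all} goes back to Birkhoff
\cite{Birk}. It was applied to recursions of the type \eqref{eq:rec}
by Ihler, Fisher and Willsky \cite{IFW} and by Mooij and Kappen
\cite{MK}.

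\section{Auxiliary lemmas}\label{sec:3}

\subsection{Random-cluster comparison}\label{sec:RC}

We use Holley's theorem in the following form (see
\cite[Theorem~4.8]{GHM}). Let $\phi$ and $\phi'$ be probability
measures on the subsets of a finite set. Suppose that $\phi'$ is
strictly positive, that the support of $\phi$ is closed under taking
subsets, and that
\begin{equation}\label{eq:Holley}
\frac{\phi(\omega\cup\{e\})}{\phi(\omega)}\le
\frac{\phi'(\omega'\cup\{e\})}{\phi'(\omega')}
\qquad\text{whenever }\ \omega\subset\omega',\ e\notin\omega',\
\phi(\omega)>0.
\end{equation}
Then $\omega\sim\phi$ and $\omega'\sim\phi'$ can be coupled so that
$\omega\subset\omega'$. The hypotheses persist if we condition on the
intersections of $\omega$ and $\omega'$ with a given set, the first
intersection being contained in the second.

Fix an ordered field, a finite set $\varLambda$ and $r\in\{1,2\}$.
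For $D\subset E(\varLambda)$ and $\eta$ with values in
$\{r,\dots,q\}$, let $P^\eta_D$ be the distribution \eqref{eq:gamma}
with the spins restricted to $\{r,\dots,q\}$ and with
$E(\varLambda)$ replaced by $D$. Let $Z^\eta_D$ be its normalizing
constant. For an edge $e=\langle x,z\rangle\notin D$,
\begin{equation}\label{eq:Z}
Z^\eta_{D\cup\{e\}}/Z^\eta_D=1+t\,P^\eta_D\bigl(\sigma(x)=\sigma(z)\bigr).
\end{equation}

Expanding the product over the edges gives the Edwards--Sokal
coupling \cite{ES} of $\sigma$ with a random set $\omega\subset D$.
The pair $(\sigma,\omega)$ has weight
$t^{|\omega|}\prod_{x\in\varLambda}\lambda_{\sigma(x)}(x)$ if
$\sigma$ is constant on each cluster of
$(\varLambda\cup\partial\varLambda,\omega)$, and weight $0$
otherwise. Let $\phi^\eta_D$ be the law of $\omega$. Its support is
closed under taking subsets, and consists of all subsets of $D$ if
$\eta$ is constant. Given $\omega$, the clusters receive independent
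values. A cluster meeting $\partial\varLambda$ receives its boundary
value, and any other cluster $C$ receives $i\in\{r,\dots,q\}$ with
probability $\pi_i(C)\propto\prod_{x\in C}\lambda_i(x)$. For
$e=\langle x,z\rangle\in D\setminus\omega$,
\begin{equation}\label{eq:odds}
\phi^\eta_D(\omega\cup\{e\})/\phi^\eta_D(\omega)
=t\,P^\eta_D\bigl(\sigma(x)=\sigma(z)\mid\omega\bigr).
\end{equation}

\begin{lemma}\label{lm:RC}
Let $D\subset D'\subset E(\varLambda)$. Then $\phi=\phi^\eta_D$ and
$\phi'=\phi^r_{D'}$, viewed as measures on the subsets of $D'$,
satisfy \eqref{eq:Holley}. Moreover, for all
$x,z\in\varLambda\cup\partial\varLambda$ and all $j$,
\begin{align}
P^\eta_D\bigl(\sigma(x)\le j\bigr)&\le
P^r_{D'}\bigl(\sigma(x)\le j\bigr),\label{eq:c1}\\
P^\eta_D\bigl(\sigma(x)=\sigma(z)\bigr)&\le
P^r_{D'}\bigl(\sigma(x)=\sigma(z)\bigr).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\omega\subset\omega'\subset D'$ with $\phi(\omega)>0$. Let
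$\pi^x$ be the law of $\sigma(x)$ given $\omega$ in the first model,
and $\hat\pi^x$ its law given $\omega'$ in the second. We claim that
\begin{equation}\label{eq:dom}
\langle\pi^x,f\rangle\le\langle\hat\pi^x,f\rangle
\qquad\text{for every non-increasing sequence } f=(f_r,\dots,f_q).
\end{equation}
If the $\omega'$-cluster $C'$ of $x$ meets $\partial\varLambda$, then
$\hat\pi^x=e_r$ and the claim is clear. Otherwise $\pi^x=\pi(C)$ and
$\hat\pi^x=\pi(C')$ with $C\subset C'$. By \eqref{eq:ordered}, the
ratio $\pi_i(C')/\pi_i(C)$ is non-increasing in $i$, which gives
\eqref{eq:dom}.

Next we show that
\begin{equation}\label{eq:agree}
P^\eta_D\bigl(\sigma(x)=\sigma(z)\mid\omega\bigr)\le
P^r_{D'}\bigl(\sigma(x)=\sigma(z)\mid\omega'\bigr).
\end{equation}
The right-hand side equals $1$ if $x$ and $z$ lie in the same
$\omega'$-cluster, or if both of their $\omega'$-clusters meet
$\partial\varLambda$. Otherwise the two clusters are distinct for
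both $\omega$ and $\omega'$, and one of them, say that of $z$, avoids
$\partial\varLambda$ for both. Then $\pi^z$ is a non-increasing
sequence by \eqref{eq:ordered}, and so is $\hat\pi^x$. Two
applications of \eqref{eq:dom} give
$\langle\pi^x,\pi^z\rangle\le\langle\hat\pi^x,\pi^z\rangle
\le\langle\hat\pi^x,\hat\pi^z\rangle$, which is \eqref{eq:agree}.

For $e\in D$, condition \eqref{eq:Holley} follows from
\eqref{eq:odds} and \eqref{eq:agree}. For $e\notin D$ its left-hand
side is $0$. Averaging \eqref{eq:dom} and \eqref{eq:agree} over
Holley's coupling yields \eqref{eq:c1} and \eqref{eq:c2}.
\end{proof}

\subsection{The two inverse branches of $h$}

\begin{lemma}\label{lm:Y}
There are continuous functions $Y_-$ and $Y_+$ on the strip
$0\le\im\zeta\le\pi$, holomorphic in its interior, with the following
properties.
\begin{itemize}
\item[(a)] For real $\zeta\le\zeta_*$, the positive roots of
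$h(y)=\zeta$ are $Y_-(\zeta)\le y_*\le Y_+(\zeta)$. For real
$\zeta>\zeta_*$, we have $Y_+(\zeta)=\overline{Y_-(\zeta)}$.
\item[(b)] As $\zeta\to\zeta_0$, the difference
$Y_\pm(\zeta)-Y_\pm(\zeta_0)$ is $O(|\zeta-\zeta_0|)$ if
$\zeta_0<\zeta_*$, and $O(|\zeta-\zeta_0|^{1/2})$ if $\zeta_0=\zeta_*$.
\item[(c)] If $\im\zeta=\pi$, then $Y_\pm(\zeta)$ lie in the set
$\mathcal{C}=\{\im y<0\}\cup(-\infty,0)$.
\item[(d)] Uniformly in $\im\zeta$, we have $Y_\pm(\zeta)\to-1$ as
$\re\zeta\to+\infty$, while $Y_-(\zeta)\to0$ and
$Y_+(\zeta)\sim\rme^{-\zeta/(k-1)}$ as $\re\zeta\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $h(y)=\ln y-k\ln(1+y)$ to the closed upper half-plane minus
$\{-1,0\}$, taking arguments in $[0,\pi]$. As $y$ increases through
$(-\infty,-1)$, the point $h(y)$ traverses the line
$\im\zeta=-(k-1)\pi$ from left to right. For $y\in(-1,0)$ it
traverses the line $\im\zeta=\pi$ from right to left. For
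$y\in(0,\infty)$ it runs along the ray $(-\infty,\zeta_*]$ to its tip
and back. Thus $h$ is the Schwarz--Christoffel map of the upper
half-plane onto the slit strip
\[
\varSigma=\{-(k-1)\pi<\im\zeta<\pi\}\setminus(-\infty,\zeta_*].
\]
(To check this, apply the argument principle to a large half-disc
indented at $-1$ and $0$.) The inverse map $Y$ extends continuously
to the boundary, sending the upper side of the slit to $(0,y_*]$ and
the lower side to $[y_*,\infty)$. It tends to $-1$ at the right end
of $\varSigma$, to $0$ at the upper left end, and to $\infty$ at the
lower left end.

For $0<\im\zeta<\pi$, put $Y_-(\zeta)=Y(\zeta)$ and
$Y_+(\zeta)=\overline{Y(\bar\zeta)}$, and extend both by continuity.
This is possible because $k\ge2$. Part (a) is immediate. Part (b)
holds because $h'(y)\ne0$ for positive $y\ne y_*$, and
$h''(y_*)\ne0$. If $\im\zeta=\pi$, then $Y_-(\zeta)\in(-1,0)$, while
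$\im Y_+(\zeta)<0$ for $k>2$ and $Y_+(\zeta)\in(-\infty,-1)$ for
$k=2$. This gives (c). Part (d) follows from the behaviour of $Y$ at
the three ends, since $h(y)=-(k-1)\ln y+o(1)$ as $y\to\infty$.
\end{proof}

The two real branches are parametrized by the function $u$ of
Section~\ref{sec:one}. Direct substitution gives $u(1/v)=v^ku(v)$ and
$1+u(1/v)=v(1+u(v))$, so $g(u(1/v))=g(u(v))$. Also $u'<0$ and
$u(1)=y_*$. Put $\zeta(v)=h(u(v))$. Then $\zeta(1/v)=\zeta(v)$, we
have $\zeta'(v)<0$ for $v>1$, the function $\zeta(v)$ maps
$[1,\infty)$ onto $(-\infty,\zeta_*]$, and
\begin{equation}\label{eq:param}
Y_-(\zeta(v))=u(v),\qquad Y_+(\zeta(v))=u(1/v),\qquad v\ge1.
\end{equation}
In particular,
\begin{equation}\label{eq:K}
K_m(v)=g\bigl(t-s_m(v)\bigr)\rme^{-\zeta(v)}\ \text{ if }s_m(v)<t,
\qquad K_m(1/v)=K_{m'}(v).
\end{equation}

We also need an expansion at $v=1$. Taylor's formula gives
\[
h(y_*+d)=\zeta_*-c_2d^2+c_3d^3+O(d^4),\qquad
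c_2=\frac{(k-1)^3}{2k},\quad c_3=\frac{(k-1)^4(k+1)}{3k^2}.
\]
Hence $Y_\pm(\zeta_*-\varepsilon)=y_*\pm\sqrt{\varepsilon/c_2}
+c_3\varepsilon/(2c_2^2)+O(\varepsilon^{3/2})$. With
$\varepsilon=\zeta_*-\zeta(v)$, we obtain
\begin{equation}\label{eq:expand}
u(v)+u(1/v)=2y_*+\kappa\varepsilon+O(\varepsilon^{3/2}),\qquad
\kappa=\frac{c_3}{c_2^2}=\frac{4(k+1)}{3(k-1)^2}.
\end{equation}

\subsection{An entropy identity}

Let $y_1,\dots,y_q>0$ have sum $t$, and let $p=y/t$. Define
probability vectors $p^{(i)}$ and their entropies $H_i$ by
\begin{equation}\label{eq:tilt}
p^{(i)}_l=\frac{\theta^{\delta_{il}}p_l}{1+tp_i},\qquad
H_i=-\sum_{l}p^{(i)}_l\ln p^{(i)}_l.
\end{equation}

\begin{lemma}\label{lm:ent}\mbox{}
\begin{itemize}
\item[(a)] If $y_i=\max_ly_l>y_j$, then $H_i<H_j$.
\item[(b)] Suppose that $\sum_id_i=0$ and that $d_i\,h'(y_i)=c$ for
all $i$. Then
\[
c\,\theta\ln\theta-\sum_id_i\,h(y_i)=k\sum_id_iH_i.
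\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\varnothing\ne U\subsetneq\varPhi$, and let $U^*\ni i$ index
$|U|$ largest coordinates of $p$. Since $p(U)\le p(U^*)<1$ and
$y_j<y_i$,
\[
p^{(j)}(U)\le\frac{p(U)+y_j}{1+y_j}<\frac{p(U^*)+y_i}{1+y_i}
=p^{(i)}(U^*).
\]
So $p^{(i)}$ majorizes $p^{(j)}$ and is not a permutation of it. As
entropy is strictly Schur-concave, $H_i<H_j$.

(b) Let $H=-\sum_lp_l\ln p_l$ and $w_i=H+\ln p_i+(\theta\ln\theta)/t$,
so that $\sum_iy_iw_i=\theta\ln\theta$. From \eqref{eq:tilt},
\[
H_i=\ln(1+y_i)+H-\frac{y_i}{1+y_i}\,w_i .
\]
Since $ky/(1+y)=1-yh'(y)$, this gives
$kH_i=C-h(y_i)+y_ih'(y_i)w_i$, where $C$ does not depend on $i$.
Multiply by $d_i$ and sum over $i$.
\end{proof}

\section{Proofs of the uniqueness results}\label{sec:4}

\subsection{Proof of Theorem \ref{th:comp}}

(a) Use Section~\ref{sec:RC} with $r=1$ and $D=D'=E(\varLambda)$. We
construct $\omega\sim\phi^\eta_D$ and $\omega'\sim\phi^1_D$ one edge
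at a time. Start with the vertex set $X=\partial\varLambda$. As long
as there is an unexamined edge with an endpoint in $X$, pick one.
Decide whether it belongs to $\omega$ and to $\omega'$ using a common
uniform random variable and the respective conditional probabilities
given the edges already examined. If it belongs to $\omega'$, add its
endpoints to $X$. By Lemma~\ref{lm:RC} and the conditional form of
Holley's theorem, $\omega\subset\omega'$ on the examined edges at
every stage.

When the procedure stops, every vertex of $X$ is joined to
$\partial\varLambda$ in $\omega'$, so $\sigma'=1$ on $X$. No edge
between $X$ and $\varLambda\setminus X$ belongs to $\omega$ or
$\omega'$. Hence, in both models, the spins on
$\varLambda\setminus X$ are conditionally independent of those on
$X$, and follow the Potts distribution on $\varLambda\setminus X$
with free boundary condition. We take $\sigma=\sigma'$ on
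$\varLambda\setminus X$.

\smallskip
(b) Now use Section~\ref{sec:RC} with $r=2$. Put
$U=\{z\in\partial\varLambda\colon\eta(z)\ne1\}$ and
$\tilde\eta=\max\{\eta,2\}$. For
$X\subset\varLambda\cup\partial\varLambda$, let $D(X)$ be the set of
edges of $E(\varLambda)$ with both endpoints in $X$. Let $\rho^\eta$
be the law of the random set
\[
A=\{x\in\varLambda\colon\sigma(x)\ne1\}
\]
under $\gamma^\eta_\varLambda$. Summing \eqref{eq:gamma} over the
spins on $A$, we get
\[
\rho^\eta(A)\propto
\theta^{|D((\varLambda\cup\partial\varLambda)\setminus(A\cup U))|}\,
Z^{\tilde\eta}_{D(A\cup U)}
\prod_{x\in\varLambda\setminus A}
\frac{\lambda_1(x)}{\lambda_2(x)+\dots+\lambda_q(x)}.
\]
The denominators cancel the contribution to
$Z^{\tilde\eta}_{D(A\cup U)}$ of the vertices of
$\varLambda\setminus A$, which are isolated in $D(A\cup U)$. Thus
$\rho^\eta$ is strictly positive. For $x\in\varLambda\setminus A$ and
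$X=A\cup U$,
\begin{equation}\label{eq:rho}
\frac{\rho^\eta(A\cup\{x\})}{\rho^\eta(A)}=
\frac{\lambda_2(x)+\dots+\lambda_q(x)}{\lambda_1(x)}\;
\theta^{-N(x,X)}\;
\frac{Z^{\tilde\eta}_{D(X\cup\{x\})}}{Z^{\tilde\eta}_{D(X)}},
\end{equation}
where $N(x,X)$ is the number of neighbours of $x$ outside $X$.

Let $A\subset A'\subset\varLambda\setminus\{x\}$. For the boundary
condition $2$ and the set $A'$, formula \eqref{eq:rho} holds with $X$
replaced by $X'=A'\cup\partial\varLambda\supset X$. Clearly
$N(x,X)\ge N(x,X')$. Furthermore,
\[
\frac{Z^{\tilde\eta}_{D(X\cup\{x\})}}{Z^{\tilde\eta}_{D(X)}}\le
\frac{Z^{2}_{D(X'\cup\{x\})}}{Z^{2}_{D(X')}}.
\]
To see this, add the edges from $x$ to $X$, one at a time, to both
$D(X)$ and $D(X')$. By \eqref{eq:Z} and \eqref{eq:c2}, each step
multiplies the second partition function by at least as much as the
first. Then add the edges from $x$ to $X'\setminus X$ to the second
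edge set; by \eqref{eq:Z}, this does not decrease its partition
function.

So $\rho^\eta$ and $\rho^2$ satisfy \eqref{eq:Holley}, and we can
couple $A\sim\rho^\eta$ and $A'\sim\rho^2$ with $A\subset A'$. Given
$A$, the spins on $A$ have the same law under
$\gamma^\eta_\varLambda$ as under $P^{\tilde\eta}_{D(A\cup U)}$, and
likewise for $A'$. By \eqref{eq:c1},
\[
\mathbf{1}_{\{x\in A\}}\,
P^{\tilde\eta}_{D(A\cup U)}\bigl(\sigma(x)\le j\bigr)\le
\mathbf{1}_{\{x\in A'\}}\,
P^{2}_{D(A'\cup\partial\varLambda)}\bigl(\sigma(x)\le j\bigr).
\]
Taking expectations gives (b).

\smallskip
(c) In the coupling of part (a), the probability of
$\sigma(x)\ne\sigma'(x)$ equals
$\gamma^1_\varLambda(\sigma(x)=1)-\gamma^\eta_\varLambda(\sigma(x)=1)$.
By part (b) with $j=q$, we have
$\gamma^\eta_\varLambda(\sigma(x)=1)\ge\gamma^2_\varLambda(\sigma(x)=1)$.
Summing over $x\in\varDelta$ gives \eqref{eq:TV}. On $\varLambda$,
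every Gibbs measure is a mixture of the distributions
$\gamma^\eta_\varLambda$. So if the right-hand side of \eqref{eq:TV}
tends to $0$, all Gibbs measures agree on $\varDelta$. Conversely,
all limit points of $\gamma^1_\varLambda$ and $\gamma^2_\varLambda$
as $\varLambda\uparrow V$ are Gibbs measures. If there is only one
Gibbs measure, both sequences converge to it. \qed

\subsection{Proof of Theorem \ref{th:main}}

Apply Theorem~\ref{th:comp} to the rooted tree in which every vertex
has $k$ successors, with $\varLambda$ consisting of its first $n$
levels. By \eqref{eq:rec}, the law of the root spin under the
boundary condition $j$ is $T^n(e_j)$. The law of the root spin for
$n+1$ levels is a mixture of such laws for $n$ levels with various
boundary conditions. Hence, by part (a) of Theorem~\ref{th:comp},
each of the coordinates $2,\dots,q$ of $T^n(e_1)$ is non-decreasing
in $n$. By part (b), each sum $\sum_{i=2}^jT^n(e_2)_i$ is
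non-increasing in $n$. So the limits $p^{[1]}$ and $p^{[2]}$ exist,
and they are fixed points of the continuous map $T$.

Distinct fixed points give distinct Gibbs measures, so (i) implies
(ii). Clearly (ii) implies (iii). Finally, let $x\ne x_\circ$ be at
distance $d$ from $x_\circ$, and put $l=n+1-d$. By \eqref{eq:TV},
applied to the subtree of $x$ with $\varDelta=\{x\}$, the total
variation distance between $p^{n,\eta}(x)$ and $T^l(e_1)$ is at most
$T^l(e_1)_1-T^l(e_2)_1$, for every $\eta$. Under (iii) this bound
tends to $0$, so \eqref{eq:U} holds and (i) follows. \qed

\subsection{Proof of Proposition \ref{pr:all}}

For positive vectors, put
$\varrho(p,p')=\max_{i,j}\ln\bigl(p'_ip_j/(p_ip'_j)\bigr)$. We first
show that positive probability vectors satisfy
\begin{equation}\label{eq:Birk}
\varrho(1+tp,1+tp')\le f\bigl(\varrho(p,p')\bigr),\qquad
f(r)=2\ln\frac{\theta\rme^{r/2}+1}{\rme^{r/2}+\theta}.
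\end{equation}
Let $M=\rme^{\varrho(p,p')}$ and write $p'_l=c_lp_l$, where all
$c_l\in[c,cM]$. In the notation \eqref{eq:tilt},
$(1+tp'_i)/(1+tp_i)=\sum_lp^{(i)}_lc_l$. The ratio of these sums for
$i$ and $j$ is monotone in each $c_l$. So it is largest when
$c_l=cM$ on some set $U$ and $c_l=c$ elsewhere, and it equals $1$ if
$U=\varnothing$ or $U=\varPhi$. Otherwise, let $w$ be the odds of $U$
under $p^{(j)}$. The odds of $U$ under $p^{(i)}$ are at most
$\theta^2w$, so the ratio is at most
\[
\frac{(1+\theta^2Mw)(1+w)}{(1+\theta^2w)(1+Mw)}
=\frac{w^{-1}+\theta^2Mw+1+\theta^2M}{w^{-1}+\theta^2Mw+\theta^2+M}
\le\left(\frac{\theta\sqrt M+1}{\sqrt M+\theta}\right)^{2}.
\]
Here we used $w^{-1}+\theta^2Mw\ge2\theta\sqrt M$ and
$1+\theta^2M\ge\theta^2+M$. This proves \eqref{eq:Birk}.

The field cancels when we compare two solutions of \eqref{eq:rec}.
Thus $\varrho(p^{n,\eta}(x),p^{n,\eta'}(x))\le r_{n-d}$ for
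$x\in W_d$, $1\le d\le n$, where $r_0=2k\ln\theta$ and
$r_{l+1}=kf(r_l)$. We have $f(0)=0$ and
\[
0<f'(r)=\frac{\theta^2-1}{\theta^2+1+2\theta\cosh(r/2)}
<\frac{\theta-1}{\theta+1},\qquad r>0.
\]
If $\theta\le\frac{k+1}{k-1}$, it follows that $kf(r)<r$ for all
$r>0$. Hence $r_l\to0$, and \eqref{eq:U} holds.

If $\theta>\frac{k+1}{k-1}$, then $t>2y_*=2u(1)$. Choose $v>1$ such
that $u(v)+u(1/v)=t$ if $q=2$, and $u(v)+u(1/v)<t$ if $q\ge3$. Put
$y_1=u(v)$ and $y_2=u(1/v)$, complete these to a positive vector $y$
with sum $t$, and define a constant field by $\lambda_i=g(y_i)$. Then
$y$ solves \eqref{eq:sys}. Since $\lambda_1=\lambda_2$, interchanging
$y_1$ and $y_2$ gives a second solution. \qed

\section{Analysis of the model with constant field}\label{sec:5}

\subsection{Counting zeros in a strip}

Let $\ell_i=\ln\lambda_i$. For $I\subset\varPhi$ and
$0\le\im\zeta\le\pi$, define
\[
F_I(\zeta)=\sum_{i\in I}Y_+(\zeta+\ell_i)
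+\sum_{i\notin I}Y_-(\zeta+\ell_i)-t.
\]
Real solutions of \eqref{eq:sys} are zeros of these functions. A
single $F_I$ may have several real zeros, but the zeros of suitable
products can be counted exactly.

\begin{lemma}\label{lm:zeros}
Let $\mathcal{I}$ be a family of subsets of $\varPhi$ such that
$G=\prod_{I\in\mathcal{I}}F_I$ is real on the real axis. Then $G$
extends holomorphically to the strip $|\im\zeta|<\pi$. It has exactly
$|\mathcal{I}\setminus\{\varnothing\}|$ zeros there, counted with
multiplicity.
\end{lemma}

\begin{proof}
The extension is given by Schwarz reflection, and it is continuous on
the closed strip. For large $M$, let $\varGamma$ be the polygonal
path through $M$, $M+\rmi\pi$, $-M+\rmi\pi$, $-M$, in this order. We
follow a continuous argument of $F_I$ along $\varGamma$, using
Lemma~\ref{lm:Y}(c),(d).

On the first segment $F_I=-q-t+o(1)$, and we choose the argument to
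be $-\pi+o(1)$. On the second segment $F_I$ lies in $\mathcal{C}$,
because this set contains $-t$ and is closed under addition. So there
$F_I\ne0$ and the argument stays in $[-\pi,0)$. On the third segment
$F_\varnothing=-t+o(1)$, so the argument of $F_\varnothing$ ends at
$-\pi+o(1)$. For $I\ne\varnothing$, on the third segment
\[
F_I(\zeta)\sim\rme^{-\zeta/(k-1)}\sum_{i\in I}\rme^{-\ell_i/(k-1)}.
\]
The argument enters this segment in $[-\pi,0)$, so along it the
argument equals $-\im\zeta/(k-1)+o(1)$, and it ends at $o(1)$.

Thus no $F_I$ vanishes on $\varGamma$, and the increment of
$\arg F_I$ along $\varGamma$ is $o(1)$ for $I=\varnothing$ and
$\pi+o(1)$ otherwise. By symmetry, the increment of $\arg G$ around
the rectangle $|\re\zeta|\le M$, $|\im\zeta|\le\pi$ is twice its
increment along $\varGamma$. The argument principle gives the result
on letting $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:count}}\label{sec:count}

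Let $\mathcal{I}$ consist of all subsets of $\varPhi$. For real
$\zeta$, put $J=\{i\colon\zeta+\ell_i>\zeta_*\}$. By
Lemma~\ref{lm:Y}(a), the complex conjugate of $F_I(\zeta)$ is
$F_{I\triangle J}(\zeta)$. Hence $G$ is real on the real axis, and by
Lemma~\ref{lm:zeros} it has $2^q-1$ zeros in the strip.

Let $y$ be a solution of \eqref{eq:sys} with $\zeta=\zeta_0$. Say
that $y$ \emph{belongs to} $I$ if $y_i\ge y_*$ for $i\in I$ and
$y_i\le y_*$ for $i\notin I$. In that case $F_I(\zeta_0)=0$, and the
pair $(I,\zeta_0)$ determines $y$. If no coordinate of $y$ equals
$y_*$, then $y$ belongs to one set $I$, and
$F_I(\zeta)=O(|\zeta-\zeta_0|)$ by Lemma~\ref{lm:Y}(b). Otherwise $y$
belongs to at least two sets, and each of the corresponding factors
is $O(|\zeta-\zeta_0|^{1/2})$. Different solutions with the same
$\zeta_0$ use different factors. Therefore the multiplicity of
$\zeta_0$ as a zero of $G$ is at least the number of solutions with
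$\zeta=\zeta_0$. Summing over $\zeta_0$ gives
$\nu(\theta,\xi)\le2^q-1$.

Now suppose that $\omega_\xi:=\max_i\xi_i-\min_i\xi_i<k-1$, and let
$I\ne\varnothing$. Put $\zeta_1=\zeta_*-\max_i\ell_i$. On
$(-\infty,\zeta_1]$ the function $F_I$ is real and continuous, and it
tends to $+\infty$ at $-\infty$. Since $h(y)<-(k-1)\ln y$, we have
$Y_\pm(\zeta)<\rme^{-\zeta/(k-1)}$ for $\zeta\le\zeta_*$. Hence
\[
F_I(\zeta_1)<q\,\rme^{-\zeta_*/(k-1)}\,\theta^{\omega_\xi/(k-1)}
-(\theta-1)<0
\]
for all large $\theta$. So $F_I$ has a zero below $\zeta_1$, which
gives a solution of \eqref{eq:sys} with $\{i\colon y_i>y_*\}=I$. This
yields $2^q-1$ distinct solutions. \qed

\subsection{Proof of Theorem \ref{th:diagram}}\label{sec:diagram}

Here $\lambda=(\theta^\alpha,1,\dots,1)$. Call a solution of
\eqref{eq:sys} \emph{symmetric} if $y_2=\dots=y_q$, and
\emph{asymmetric} otherwise. By \eqref{eq:param}, in an asymmetric
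solution $m$ of the coordinates $y_2,\dots,y_q$ equal $u(1/v)$ and
the other $m'$ equal $u(v)$, for some $v>1$ and $1\le m\le q-2$. Then
$y_1=t-s_m(v)$, and \eqref{eq:sys} reduces to
\begin{equation}\label{eq:asym}
\theta^\alpha=K_m(v).
\end{equation}

\subsubsection{Proof of part \textup{(a)}}
Let $q=3$. Since $v^j+v^{k-j}\le v^k+1$ for $1\le j\le k-1$, we have
$s_1(v)=(v^k+1)u(v)\ge2y_*=s_1(1)$. Hence $\theta_1=1+2y_*$. Also
$K_1(1/v)=K_1(v)$, so it is enough to consider $v\ge1$.

First we show that \emph{$K_1$ takes each positive value at most
twice on $(1,\infty)$}. Write this value as $\theta^\alpha$. The
roots $v>1$ of \eqref{eq:asym} correspond to the solutions with
$y_2<y_*<y_3$. Each such solution belongs to $\{3\}$ or to
$\{1,3\}$, and to both if $y_1=y_*$. The product
$F_{\{3\}}F_{\{1,3\}}$ is real on the real axis. Indeed,
$Y_-(\zeta)+Y_+(\zeta)$ is real there, and the two numbers
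$Y_\pm(\zeta+\ell_1)$ are either real or conjugate. By
Lemma~\ref{lm:zeros} this product has two zeros, and the multiplicity
count of Section~\ref{sec:count} proves the claim.

Next, let $\theta>\theta_1$ and $z=t-2y_*>0$. By \eqref{eq:K} and
\eqref{eq:expand},
\begin{equation}\label{eq:K1}
\ln K_1(v)=\ln K_1(1)+\bigl(1-\kappa h'(z)\bigr)\varepsilon
+o(\varepsilon),\qquad \varepsilon=\zeta_*-\zeta(v)\downarrow0.
\end{equation}
In terms of $w=(k-1)z$, the coefficient $1-\kappa h'(z)$ has the sign
of $3w^2+(7k+1)w-4(k+1)$. The positive root of this quadratic
corresponds to $\theta=\tilde\theta_1$. So the coefficient is
negative for $\theta<\tilde\theta_1$ and positive for
$\theta>\tilde\theta_1$.

There cannot be points $1<v_1<v_2$ with
\begin{equation}\label{eq:pattern}
K_1(v_1)<K_1(1)\le K_1(v_2).
\end{equation}
Otherwise, as $K_1$ vanishes for large $v$, any value strictly
between $K_1(v_1)$ and $K_1(1)$ would be taken in each of $(1,v_1)$,
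$(v_1,v_2)$ and $(v_2,\infty)$. If $\theta<\tilde\theta_1$, then
\eqref{eq:K1} gives $K_1(v_1)<K_1(1)$ for all $v_1>1$ close to $1$.
Hence $K_1(v)<K_1(1)$ for all $v>1$. By continuity, $K_1\le K_1(1)$
at $\theta=\tilde\theta_1$. If equality held at some $v_2>1$, then
\eqref{eq:pattern} would hold for some $v_1$, because $K_1$ is not
constant on $(1,v_2)$. This proves (a).

\subsubsection{Proof of part \textup{(b)}}
By Theorem~\ref{th:main}, we must show that \eqref{eq:sys} has more
than one solution exactly on $A_q\cup B_q$. This was shown in
\cite[Theorem~2.10]{BR}, except for the case requiring part (a). We
give a short proof of the whole statement.

For symmetric solutions, put $x=\theta y_1/((q-1)y_2)\in(0,\infty)$.
Then $g(y_1)/g(y_2)=R(x)$, so \eqref{eq:sys} becomes
$R(x)=\theta^\alpha$. The function $R$ tends to $0$ at $0$ and to
$\infty$ at $\infty$, and
\[
\frac{R'(x)}{R(x)}=\frac{Q(x)}{x(b+x)(1+x)}.
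\]
So there is always a symmetric solution, and there is more than one
exactly on $A_q$. It remains to show, for $q\ge3$, that asymmetric
solutions exist exactly on $B_q$.

On $[1,\infty)$ we have $s_1\le s_m$, since $u(v)\le u(1/v)$. In
particular, there are no asymmetric solutions for
$\theta\le\theta_1$. Let $\theta>\theta_1$, and suppose that $v\ge1$
and $s_m(v)<t$. As $s_1(v')\to\infty$ for $v'\to\infty$, there is
$v'\ge v$ with $s_1(v')=s_m(v)$. Then $K_1(v')\ge K_m(v)$ by
\eqref{eq:K}. Since $K_1(1/v)=K_{q-2}(v)$, it follows that $K_1$
attains its maximum $\theta^{\alpha_1(\theta)}$ on $[1,\infty)$.
Together with the intermediate value theorem, this gives the
following description. Equation \eqref{eq:asym} has a root $v>1$ for
some $m$ if $\alpha<\alpha_1(\theta)$, and it has none if
$\alpha>\alpha_1(\theta)$. For $\alpha=\alpha_1(\theta)$ it has one
if and only if $K_1$ attains its maximum at some $v>1$.

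If $q\ge4$, then $s_1'(1)=(q-3)u'(1)<0$, so $s_1(v)=s_1(1)$ for some
$v>1$. Hence either $K_1(1)=0$ or $K_1(v)>K_1(1)$, and the maximum is
attained at a point greater than $1$. If $q=3$, then by part (a) and
\eqref{eq:K1} this happens exactly when $\theta>\tilde\theta_1$. The
resulting set is $B_q$. \qed

\section{Monotonicity of the critical curves $\alpha_\pm(\theta)$ and
$\alpha_m(\theta)$}\label{sec:6}

\subsection{Proof of Theorem \ref{th:mono}(a)}

The functions $\alpha_\pm$ are continuous on $[\theta_{\rm c},\infty)$
and smooth for $\theta>\theta_{\rm c}$. For such $\theta$, let $y$ be
the symmetric solution corresponding to $x=x_\mp$. Then
\[
\alpha_\pm\ln\theta=h(y_1)-h(y_2),\qquad y_1=t-(q-1)y_2.
\]
Since $R'(x_\mp)=0$, the right-hand side of the first equation is
stationary in $y_2$ at fixed $\theta$, that is,
$(q-1)h'(y_1)+h'(y_2)=0$. Therefore the derivative of
$\alpha_\pm\ln\theta$ in $\theta$ is $h'(y_1)$. Apply
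Lemma~\ref{lm:ent}(b) with $d_1=1$, $d_2=\dots=d_q=-1/(q-1)$ and
$c=h'(y_1)$. We obtain
\[
\theta(\ln\theta)^2\,\alpha_\pm'(\theta)
=h'(y_1)\,\theta\ln\theta-h(y_1)+h(y_2)=k\,(H_1-H_2).
\]
By Lemma~\ref{lm:ent}(a), $\alpha_\pm'$ has the sign of $y_2-y_1$.
This is the sign of $x_0-x_\mp$, where $x_0=\theta/(q-1)$.

Since $x_-x_+=b$, we have $x_0\le\sqrt b<x_+$. Hence $\alpha_-'<0$.
Furthermore, a direct computation gives
\[
Q(x_0)=\frac{(k-1)\,\theta\,(\theta+q-1)}{(q-1)^2}\,(\theta_0^+-\theta).
\]
In particular, $Q$ has the real root $x_0$ at $\theta=\theta_0^+$, so
$\theta_0^+\ge\theta_{\rm c}$. As $x_0<x_+$, the formula shows that
$x_0<x_-$ for $\theta_{\rm c}<\theta<\theta_0^+$ and $x_0>x_-$ for
$\theta>\theta_0^+$. This gives the stated monotonicity of
$\alpha_+$. At $\theta=\theta_0^+$ we have $x_-=x_0$, that is,
$y_1=y_2$, and so $\alpha_+(\theta_0^+)=0$. \qed

\subsection{Proof of Theorem \ref{th:mono}(b)}

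Fix $\theta>\theta_m$, and let $v$ be a maximum point of
$K_m(\,\cdot\,;\theta)$. By \eqref{eq:K}, $\alpha_m=\alpha_{m'}$, and
after replacing $m$ by $m'$ if necessary we may assume that $v\ge1$.
Let $y$ be the vector with $y_1=t-s_m(v)>0$,
$y_2=\dots=y_{m+1}=u(1/v)$ and $y_{m+2}=\dots=y_q=u(v)$.

First we show that $y_1<y_*$, by excluding the other possibilities.
\begin{itemize}
\item If $y_1>y_*$, choose $v'>v$ with $t-s_m(v')=y_*$. Then
$K_m(v')>K_m(v)$ by \eqref{eq:K}.
\item If $y_1=y_*$ and $v>1$, then $(\ln K_m)'(v)=-\zeta'(v)>0$.
\item If $y_1=y_*$, $v=1$ and $m\ne m'$, then $s_m'(1)\ne0$. So
$s_m(v')=s_m(1)$ for some $v'\ne1$, and $K_m(v')>K_m(1)$.
\item If $y_1=y_*$, $v=1$ and $m=m'$, then $K_m(1)=1$. For $v'$ near
$1$ and $\varepsilon=\zeta_*-\zeta(v')$, formula \eqref{eq:expand}
gives $\ln K_m(v')=\varepsilon+O(\varepsilon^2)$, which is positive
for $v'\ne1$.
\end{itemize}
Each case contradicts the choice of $v$. Thus $y_1<y_*$ and
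$h'(y_1)>0$.

With $v$ held fixed, we have
\begin{equation}\label{eq:der}
\theta(\ln\theta)^2\,\frac{\partial}{\partial\theta}\,
\frac{\ln K_m(v;\theta)}{\ln\theta}
=h'(y_1)\,\theta\ln\theta-\ln K_m(v).
\end{equation}
We claim that this is positive. If $v=1$, this is clear, because
$K_m(1)=g(y_1)/g(y_*)<1$. Let $v>1$, and put $d_i=1/h'(y_i)$. Since
$h(y_i)=\zeta(v)$ for $i\ge2$, we have
$s_m'(v)=\zeta'(v)\sum_{i\ge2}d_i$. Therefore
\[
0=(\ln K_m)'(v)=-h'(y_1)s_m'(v)-\zeta'(v)
=-\zeta'(v)\,h'(y_1)\sum_{i=1}^qd_i,
\]
so $\sum_id_i=0$. Also $h(y_1)=\zeta(v)+\ln K_m(v)$.
Lemma~\ref{lm:ent}(b) with $c=1$ now gives
\[
\theta\ln\theta-d_1\ln K_m(v)=k\sum_{i=1}^qd_i\,(H_i-H_2).
\]
The terms with $y_i=y_2$ vanish. In all other terms $y_i<y_*<y_2$, so
$d_i>0$, and $H_i>H_2$ by Lemma~\ref{lm:ent}(a). Hence the sum is
positive. Multiplying by $h'(y_1)=1/d_1>0$ proves the claim.

For all $\theta'$ we have
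$\theta'^{\,\alpha_m(\theta')}\ge K_m(v;\theta')$, with equality at
$\theta'=\theta$. Since \eqref{eq:der} is positive, it follows that
$\alpha_m(\theta')>\alpha_m(\theta)$ for all $\theta'>\theta$ close
enough to $\theta$. This holds at every $\theta>\theta_m$, and
$\alpha_m$ is continuous. Hence $\alpha_m$ is strictly increasing.
\qed

\end{document}
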